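\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title{\bf Causal effects of time-varying treatments on a non-terminal event:
a g-null theorem under truncation by death}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A treatment can raise the rate of a non-terminal event, such as a resistant infection, by causing the event or by keeping patients alive to experience it. We determine exactly when data can exclude the second explanation. Treatments may be given repeatedly, time-varying confounders are unrestricted, the outcome is any right-continuous process, and nothing is assumed about who dies. The null hypothesis is that a patient's outcome paths under any two treatment sequences agree until the earlier of the two deaths. We prove that it is compatible with the observed distribution if and only if one number, computed by a backward recursion, equals one. The same number is an exact measure of distance from the null. Without deaths, the criterion reduces to that of Robins's g-null theorem. With deaths, the question cannot be decided even from the joint distributions of infection and death under all dynamic regimes. We derive the sharp identified set of a structural nested time-change model, for each value of a sensitivity parameter that limits the share of informative deaths. For sequentially randomized trials, we give a test that is valid in finite samples and consistent against every detectable alternative.
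\end{abstract}

\section{Introduction}

When a physician chooses between antibiotics, one consideration is the risk that the patient will later have a resistant infection. This risk is hard to compare, because the choice also affects survival. Infection and death are semi-competing risks: death can follow infection, but it ends the period in which infection is possible. A drug that saves frail patients can therefore be followed by more infections without having changed anyone's susceptibility.

Principal stratification responds by comparing treatments among patients whose outcome is defined under both \citep{robins86,frangakis,zhang,nevo}. \citet{zehavi} enlarged this group to the patients who would be infected or survive under each treatment, and called the effect in it the feasible-infection causal effect (FICE). They bounded the FICE, and identified it in a frailty model up to a cross-world correlation. They left two problems open. One is repeated or time-varying treatment. The other is to identify effects on the non-terminal event time under other assumptions, whose violation is measured by a sensitivity parameter.

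Behind these estimands lies a more basic question. \emph{Does treatment change the non-terminal outcome of any patient, other than by changing when the patient dies?} When nobody dies, the g-null theorem of \citet{robins86} says what the data can reveal: all regimes give the same outcome distribution if and only if each treatment is independent of the outcome given the past; see also \citet{rw}. This theorem underlies g-tests and g-estimation. Work that allows deaths has added unverifiable assumptions about them, or has considered a single treatment decision (Section~\ref{sec:existing}). To our knowledge, the observable content of the null hypothesis has not been determined for time-varying treatments with unrestricted death.

We determine it here. Consider a rule that predicts each treatment from the past and from the patient's \emph{future} outcome. Credit the rule only when the part of the outcome seen before death suffices to verify all its predictions. Under the null, no such rule beats chance. Theorem~\ref{thm:main} shows that this is the only restriction on the data, that the best rule is found by dynamic programming, and that its advantage equals the distance from the null. Applying the theorem on a changed time scale gives sharp statements about the size of the effect, and so addresses both problems above.

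Section~\ref{sec:motiv} recalls the antibiotic study. Section~\ref{sec:setup} defines the hypothesis and the recursion. Section~\ref{sec:ident} contains the identification results and Section~\ref{sec:test} the test. Section~\ref{sec:appl} returns to the example, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Motivating example}\label{sec:motiv}

\citet{zehavi} compared amoxicillin-clavulanate (treatment $0$) with cefuroxime (treatment $1$) in 4,143 matched pairs of hospital patients. Within a year, the two groups had 288 and 413 resistant infections, and 746 and 616 deaths without infection. Their frailty model estimated the one-year FICE as $1.5\%$, with 95\% confidence interval $(0.2\%,2.9\%)$. Their narrowest bounds were $[-8.3\%,2.2\%]$.

Cefuroxime was thus followed by 125 more infections and 130 fewer infection-free deaths. Could these be the same patients? If so, how strongly must death be related to susceptibility? The answers depend on the timing of events. When antibiotics are prescribed repeatedly, they also depend on covariates that earlier prescriptions have affected.

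\section{Setup and causal hypothesis}\label{sec:setup}

\subsection{Notation}

Decisions are made at times $0=t_0<\dots<t_{K-1}$, and follow-up ends at $t_K=\tau$. A patient's \emph{record} is
\[
O=(L_0,A_0,L_1,\dots,A_{K-1},L_K),
\]
with distribution $P$. Treatments $A_k$ lie in a finite set $\cA$. The variable $L_0$ holds the baseline covariates, and $L_{k+1}$ holds everything recorded from decision $k$ until $t_{k+1}$. These variables lie in arbitrary standard Borel spaces. Write $H_k=(L_0,A_0,\dots,L_k)$, so that $H_K=O$. Fix versions of $\pi_k(a\mid h)=\Pr(A_k=a\mid H_k=h)$, and put $\pi(o)=\prod_k\pi_k(a_k\mid h_k)$. The \emph{available} treatments are $\cA_k(h)=\{a:\pi_k(a\mid h)>0\}$. After death, only a void treatment is available. All functions below are measurable.

Let $T_2$ be the time of death and $D=\min(T_2,\tau)$. The record determines $D$ and a right-continuous outcome path $Y(t)\in\mathbb R^d$, $0\le t<D$. For an infection time $T_1$, take $Y(t)=\one\{T_1\le t\}$, where $0<T_1<T_2$ if infection occurs and $T_1=\infty$ otherwise. Recurrent events and longitudinal markers are also covered.

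The value $L_{k+1}=\dagger$ means that the patient is dead immediately after decision $k$. We include it in the sample space even if it has probability zero. The main theorem uses only the following property of death.
\begin{itemize}
\item[(T)] Suppose $o'$ agrees with a record $o$ through $H_k$, has any available treatment at decision $k$, and has $L_{k+1}=\dots=L_K=\dagger$. Then $D(o')\le D(o)$, and the two outcome paths agree on $[0,D(o'))$. If $k=0$, then $D(o')=0$.
\end{itemize}

A \emph{causal model} is a specification of the following form.

\begin{assumption}[Consistency and sequential exchangeability]\label{as:se}
There are a latent variable $U$, in a standard Borel space, and functions $\ell_k$ such that
\[
L_0=\ell_0(U),\qquad L_{k+1}=\ell_{k+1}(H_k,A_k,U),\qquad
\Pr(A_k=a\mid H_k,U)=\pi_k(a\mid H_k).
\]
\end{assumption}

The variable $U$ may contain any frailty that links outcome, covariates and death. Let $\cT(U)$ be the finite set of \emph{potential records}, obtained by choosing available treatments in all possible ways. Given $U$, a record $o\in\cT(U)$ is observed with probability $\pi(o)$. Hence, for $f\ge0$,
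\begin{equation}\label{eq:ipw}
E\Big[\frac{f(O)}{\pi(O)}\Big]=E\Big[\sum_{o\in\cT(U)}f(o)\Big].
\end{equation}

Two records $o,o'$ are \emph{concordant} if $Y(t;o)=Y(t;o')$ for all $t<\min\{D(o),D(o')\}$. A patient is \emph{affected} if two of the patient's potential records are not concordant. The \emph{null hypothesis} is that almost no patient is affected. It allows any effect on death and on covariates, and it does not refer to outcomes after death. Let $\cN$ be the set of distributions of $O$ generated by causal models that satisfy the null and have treatment probabilities $\pi_k$.

For an infection time, this is the sharp null of the FICE. It says that, for every two regimes and all $t\le r<\tau$, infection status at $t$ is the same under both regimes for each patient who, under each of them, is infected by $r$ or survives past $r$.

\subsection{Existing approaches}\label{sec:existing}

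For one decision and one possibly missing outcome, the null is an exclusion restriction. It implies the instrumental inequality of \citet{pearl}, whose sharp forms for missing outcomes are studied by \citet{manski} and \citet{kitagawa}. \citet{zaidi} use randomization alone to detect individual effects among always-survivors over time, and \citet{wang} study ordered treatments. \citet{kwon} bound the fraction of units for which a binary treatment violates an exclusion restriction. For general support restrictions, \citet{kaido} derive inequalities from sets of mutually exclusive observations. These are sharp under a regularity condition, which some exclusion restrictions fail; see also \citet{bonet}. Our inequalities are of this kind, and their validity is the easy part of our result. The contribution is that they are complete in every sequential design, and that a recursion evaluates all of them at once.

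Other approaches restrict the mechanism of death. \citet{robins95} obtains tests under non-identifiable assumptions on informative censoring, and \citet{lrw} model the effects on both event times. For several decisions, \citet{park} identify an always-survivor value under monotonicity and principal ignorability. Partial identification under dependent competing risks goes back to \citet{peterson}, and \citet{honore} treat accelerated failure time models with time-fixed regressors.

\subsection{A new functional}\label{sec:functional}

We describe outcome paths at increasing resolution. At \emph{level} $n$, use the time grid $\{j2^{-n}:0\le j\le n2^n\}$ and a finite Borel partition of $\mathbb R^d$, whose cells we call letters. The partitions are nested and together separate points. A \emph{word} $u$ assigns letters to an initial segment of the grid, and is \emph{full} if it covers the whole grid. Write $\varnothing$ for the empty word, $uy$ for $u$ followed by the letter $y$, and $u\preceq v$ if $v$ extends or equals $u$. Let $B_n(o)$ be the word spelled by $Y(\cdot\,;o)$ at the grid times before $D(o)$.

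A \emph{hindsight rule} of level $n$ consists of functions $g_k(h,w)\in\cA$, $0\le k<K$, of the history $h$ and a full word $w$. It \emph{certifies} a record $o$ if
\[
g_k(h_k,w)=a_k\qquad\text{for every $k$ and every full word }w\succeq B_n(o).
\]
Its score is
\[
Z_g(o)=\one\{g\text{ certifies }o\}/\pi(o).
\]
An ordinary dynamic regime ignores $w$ and has mean score one.

Next, put $V_K(o,u)=\one\{u\preceq B_n(o)\}$. For $k=K-1,\dots,0$, working from longer to shorter words, define
\begin{equation}\label{eq:rec}
\begin{split}
\bar V_k(h,a,u)&=E[V_{k+1}(H_{k+1},u)\mid H_k=h,\ A_k=a],\\
V_k(h,u)&=\max\Big\{\max_{a\in\cA_k(h)}\bar V_k(h,a,u),\ \ \sum_yV_k(h,uy)\Big\}.
\end{split}
\end{equation}
The sum is zero when $u$ is full. Finally, let
\[
\cV_n(P)=E[V_0(H_0,\varnothing)].
\]
The recursion combines the iterated g-formula with optimal stopping. The rule either predicts the treatment from the part $u$ of the outcome that it has read, or reads one more letter and risks that death will prevent verification. For an infection time, only words of the form $0\cdots0$ and $0\cdots01$ are needed. There are then two regressions per grid point and decision.

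\subsection{Comparison with regime-specific estimands}

One might hope to decide the null by computing the distribution of $(T_1,T_2)$ under every regime and comparing the results, as is possible without deaths. This fails with only two decisions.

\begin{proposition}\label{prop:example}
There are distributions $P\notin\cN$ and $\widetilde P\in\cN$, with two randomized binary treatments and one binary covariate, such that every static or dynamic regime gives the same joint distribution of $(T_1,T_2)$ under $P$ as under $\widetilde P$.
\end{proposition}

Cumulative incidences, marginal cause-specific hazards, and bounds computed from them therefore cannot extract all the evidence in the data.

\section{Identification}\label{sec:ident}

\subsection{The null hypothesis without assumptions on death}

For measures, $P\le cP'$ means that $P(C)\le cP'(C)$ for every event $C$.

\begin{theorem}[g-null theorem under truncation by death]\label{thm:main}
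For every $n$, $\cV_n(P)$ is the maximum of $E[Z_g(O)]$ over hindsight rules of level $n$. The sequence $\cV_n(P)$ is nondecreasing, and its limit satisfies
\begin{equation}\label{eq:main}
\cV(P)=\min\{c\ge1:\ P\le cP'\text{ for some }P'\in\cN\}.
\end{equation}
In particular, the following statements are equivalent.
\begin{enumerate}
\item[(i)] Some causal model generates $P$ and satisfies the null hypothesis.
\item[(ii)] $E[Z_g(O)]\le1$ for every hindsight rule $g$.
\item[(iii)] $\cV(P)=1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:main}, $\log\cV(P)$ is the R\'enyi divergence of order infinity from $P$ to $\cN$, so it does not depend on the chosen partitions. Also, $P$ is within total variation distance $1-1/\cV(P)$ of $\cN$, whatever the number of decisions or the dimension of the covariates.

That (i) implies (ii) uses exchangeability only through \eqref{eq:ipw}, which is the usual weighting identity summed over treatment sequences. Single-world exchangeability therefore suffices for this direction.

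Suppose that nobody dies. Under the null, the path $Y$ is then a function of $U$, and so it is independent of $A_k$ given $H_k$ for every $k$. Conversely, these independences make $V_k(h,u)=\Pr\{u\preceq B_n(O)\mid H_k=h\}$ solve \eqref{eq:rec}, and $\cV(P)=1$. We recover Robins's criterion.

In the design of Section~\ref{sec:motiv}, the functional has a closed form and a direct meaning.

\begin{proposition}\label{prop:single}
Let $K=1$, with treatments $0$ and $1$ available to everyone.
\begin{enumerate}
\item[(i)] The smallest proportion of affected patients among causal models that generate $P$ is $\cV(P)-1$.
\item[(ii)] Let $Y(t)=\one\{T_1\le t\}$. Suppose that, given $L_0$ and $A_0=a$, infection and infection-free death have bounded cause-specific hazards $\lambda_a(t)$ and $\mu_a(t)$. With $S_a(t)=\exp\{-\int_0^t(\lambda_a+\mu_a)\}$,
\begin{equation}\label{eq:closed}
\cV(P)=E_{L_0}\Big[\sup_{0\le t<\tau}\Big\{\int_0^t\max_a\{\lambda_a(s)S_a(s)\}\,ds+\max_aS_a(t)\Big\}\Big].
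\end{equation}
Hence $P\in\cN$ if, almost surely and for all $t$,
\begin{equation}\label{eq:haz}
\max_a\lambda_a(t)\le\min_a\{\lambda_a(t)+\mu_a(t)\}.
\end{equation}
For hazards that are constant in time, \eqref{eq:haz} is also necessary.
\end{enumerate}
\end{proposition}

\subsection{Effect size under a sensitivity parameter}\label{sec:size}

To measure the size of the effect, we use the time changes of structural nested failure time models \citep{robins92,lok}. For $s<D(o)$, let $o^s$ be the record of a patient who follows $o$ until time $s$ and dies then. Thus $D(o^s)=s$, and $(o^s)^r=o^r$ for $r<s$. A function of $o^s$ is a function of $s$ and the past at $s$. For bounded functions $\gamma_\psi$ with $\gamma_0=0$, define
\[
\Phi_\psi(t;o)=\int_0^te^{\gamma_\psi(o^s)}\,ds,\qquad
Y_\psi=Y\circ\Phi_\psi^{-1},\qquad D_\psi=\Phi_\psi(D).
\]
The model with parameter $\psi$ states that a patient's potential records are concordant when $(Y,D)$ is replaced by $(Y_\psi,D_\psi)$. For example, let $\gamma_\psi(o^s)=\psi a(s)$, where $a(s)$ is the current binary treatment. Treatment $1$ then speeds each patient's progress towards infection by the factor $e^\psi$. Its effect on death remains unrestricted. Write $\cV_\psi$ for the functional computed from $(Y_\psi,D_\psi)$.

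It may be too pessimistic to let every death be informative. Let $\delta=\one\{T_2<\tau\}$, and suppose that death has a bounded hazard given the recorded past.

\begin{assumption}\label{as:haz}
There is a bounded $\mu\ge0$ such that
$E[\delta f(O)]=E\int_0^Df(O^s)\mu(O^s)\,ds$ for all bounded $f$.
\end{assumption}

For $\varepsilon\in[0,1]$, the model $\mathcal M(\psi,\varepsilon)$ generates the data in two steps. A causal model with parameter $\psi$ first generates a record. The patient is then exposed to an additional cause of death, with hazard $(1-\varepsilon)\mu(O^s)$, driven by an independent unit exponential variable. Thus only a share $\varepsilon$ of the observed death hazard may be related to latent susceptibility, and $\varepsilon=1$ imposes no restriction on death. \citet{rubinstein} use a similar mixture for missing outcomes after a single treatment.

\begin{theorem}\label{thm:size}
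Under Assumption~\ref{as:haz}, the formula
\[
\frac{dP^{(\varepsilon)}}{dP}=\varepsilon^{\delta}\exp\Big\{(1-\varepsilon)\int_0^D\mu(O^s)\,ds\Big\},\qquad 0^0=1,
\]
defines a probability distribution with treatment probabilities $\pi_k$. Moreover:
\begin{enumerate}
\item[(i)] The sharp identified set for $\psi$ under $\mathcal M(\psi,\varepsilon)$ is
$\Psi(\varepsilon)=\{\psi:\cV_\psi(P^{(\varepsilon)})=1\}$.
\item[(ii)] For each $\psi$, the set $\{\varepsilon:\psi\in\Psi(\varepsilon)\}$ is empty or is a closed interval $[\varepsilon^*(\psi),1]$.
\item[(iii)] Let $\gamma_\psi(o^s)=\psi a(s)$ and $Y(t)=\one\{T_1\le t\}$, with both treatments available to every living patient. Suppose that, under $P^{(0)}$, the regime ``always $0$'' has a positive risk of infection by every $t>0$. Then $\Psi(0)$ has at most one element.
\end{enumerate}
\end{theorem}

The number $\varepsilon^*(0)$ is the smallest share of the death hazard that must be informative for mortality alone to explain the data.

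\section{Testing and confidence sets}\label{sec:test}

Suppose that the $\pi_k$ are known, as in a sequentially randomized trial, and that $O_1,O_2,\dots$ are independent with distribution $P$. For each $k$, fix a countable algebra that generates the Borel sets of histories. Consider the hindsight rules, of all levels, for which every set $\{h:g_k(h,w)=a\}$ lies in this algebra. There are countably many, say $g^1,g^2,\dots$. Following the betting approach to testing means \citep{wsr}, put
\[
\mathcal E_N=\sum_{j,m\ge1}2^{-j-m}\prod_{i=1}^N\big[1+2^{-m}\{Z_{g^j}(O_i)-1\}\big].
\]

\begin{theorem}\label{thm:test}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] If $P\in\cN$, then $\Pr(\sup_N\mathcal E_N\ge1/\alpha)\le\alpha$.
\item[(ii)] If $P\notin\cN$, then $\mathcal E_N\to\infty$ almost surely.
\item[(iii)] Any test based on $N$ patients that has level $\alpha$ on $\cN$ has power at most $\alpha\,\cV(P)^N$ at $P$.
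\end{enumerate}
\end{theorem}

Computing $\mathcal E_N$ from $(Y_\psi,D_\psi)$ gives the confidence set $\{\psi:\mathcal E_N(\psi)<1/\alpha\}$. With no assumption on death, it covers each compatible $\psi$ with probability at least $1-\alpha$, and almost surely it eventually excludes any given incompatible $\psi$.

\section{Application to the motivating example}\label{sec:appl}

We give an illustration from the published counts. It is not a reanalysis: it assumes constant hazards and ignores covariates, censoring and sampling error. The yearly hazards that reproduce the counts in Section~\ref{sec:motiv} are
\[
\lambda_0=0.0800,\qquad\mu_0=0.2071,\qquad\lambda_1=0.1146,\qquad\mu_1=0.1709.
\]
They satisfy \eqref{eq:haz}. In this calculation, then, there is a population that produces exactly this distribution and in which no patient is affected.

Under $P^{(\varepsilon)}$ the hazards are $\lambda_a$ and $\varepsilon\mu_a$. The time change $\gamma_\psi=\psi a$ divides both hazards of group $1$ by $e^\psi$. Theorem~\ref{thm:size} and Proposition~\ref{prop:single}, whose proof allows unequal follow-up, give
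\[
\Psi(\varepsilon)=\Big\{\psi:\ \frac{\lambda_1}{\lambda_0+\varepsilon\mu_0}\le e^\psi\le\frac{\lambda_1+\varepsilon\mu_1}{\lambda_0}\Big\}.
\]
The factor $e^\psi$ equals $1.43$ at $\varepsilon=0$. It lies in $[1.14,1.65]$ at $\varepsilon=0.1$, and in $[0.40,3.57]$ at $\varepsilon=1$. The breakdown value is $\varepsilon^*(0)=(\lambda_1-\lambda_0)/\mu_0=0.17$. An effect on resistance can be explained away if and only if about one sixth or more of the death hazard is allowed to be informative.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} separates what the data establish about a non-terminal outcome from what is supplied by assumptions. If $\cV(P)>1$, treatment changes the outcome of some patients while they would be alive under both of two treatment sequences, however death is related to that outcome. If $\cV(P)=1$, any analysis that finds such an effect owes its conclusion to further assumptions. Theorem~\ref{thm:size} shows how strong one such assumption must be.

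Several limitations remain. We assume sequential exchangeability and finitely many decisions and treatments. The effect identified in Theorem~\ref{thm:size} is the parameter of a rank-preserving model, rather than the value of the FICE. The test needs known treatment probabilities, and we do not claim that it is efficient. Efficient inference with estimated treatment probabilities and death hazards is a natural next problem. Another is the one-sided hypothesis that more exposure never hastens infection. Our proof does not cover it, because the proof relies on all of a patient's potential outcomes being initial segments of a single path.

\appendix
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\section{The g-null theorem (Theorem~\ref{thm:main})}

\subsection{Lemmas at a fixed level}

Fix $n$ and write $B=B_n$. Conditional expectations are taken with respect to fixed regular conditional distributions.

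\begin{lemma}\label{lem:valid}
In any causal model, two distinct potential records of a patient that are certified by the same rule are not concordant. Hence $E[Z_g(O)]\le1$ under every distribution in $\cN$.
\end{lemma}

\begin{proof}
Let $o,o'\in\cT(U)$ be concordant and certified by $g$. One of $B(o)$ and $B(o')$ extends the other, so some full word $w$ extends both. We have $h_0=h_0'$. If $h_k=h_k'$, then $a_k=g_k(h_k,w)=a_k'$, and Assumption~\ref{as:se} gives $h_{k+1}=h_{k+1}'$. Thus $o=o'$. By \eqref{eq:ipw}, $E[Z_g(O)]$ is the expected number of certified potential records, which is at most one under the null.
\end{proof}

\begin{lemma}\label{lem:rule}
Some rule $g$ of level $n$ has $E[Z_g(O)]\ge\cV_n(P)$.
\end{lemma}

\begin{proof}
Call $u$ a stopping word at $(k,h)$ if $V_k(h,u)=\max_{a\in\cA_k(h)}\bar V_k(h,a,u)$. Every full word is a stopping word, and every non-stopping word satisfies $V_k(h,u)=\sum_yV_k(h,uy)$. Put $\Pi_{-1}=\{\varnothing\}$. Obtain $\Pi_k$ from $\Pi_{k-1}$ by repeatedly replacing each word that is not a stopping word at $(k,H_k)$ with all its one-letter extensions. Then $\Pi_k$ is a function of $H_k$, each full word has exactly one prefix in $\Pi_k$, and
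\begin{equation}\label{eq:split}
V_k(H_k,u)=\sum_{v\in\Pi_k,\ v\succeq u}V_k(H_k,v),\qquad u\in\Pi_{k-1}.
\end{equation}
For $v\in\Pi_k$, let $a_k^*(v)$ be the first maximizer of $\bar V_k(H_k,\cdot,v)$ in $\cA_k(H_k)$. Set $g_k(H_k,w)=a_k^*(v)$ for all full $w\succeq v$.

Put $\omega_{-1}(\varnothing)=1$. For $v\in\Pi_k$ with prefix $u\in\Pi_{k-1}$, let
\[
\omega_k(v)=\omega_{k-1}(u)\frac{\one\{A_k=a_k^*(v)\}}{\pi_k(A_k\mid H_k)},
\qquad\text{and define}\qquad
M_k=\sum_{u\in\Pi_{k-1}}\omega_{k-1}(u)V_k(H_k,u).
\]
Since $v$ is a stopping word,
$E[\omega_k(v)V_{k+1}(H_{k+1},v)\mid H_k]=\omega_{k-1}(u)V_k(H_k,v)$.
With \eqref{eq:split}, this gives $E[M_{k+1}\mid H_k]=M_k$. Hence $E[M_K]=E[M_0]=\cV_n(P)$.

At most one $u\in\Pi_{K-1}$ satisfies $u\preceq B(O)$. If $M_K\ne0$, there is such a $u$, and $\omega_{K-1}(u)=1/\pi(O)$. Every full extension of $B(O)$ extends $u$, so $g$ certifies $O$. Therefore $M_K\le Z_g(O)$.
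\end{proof}

A \emph{profile} is a nonnegative function $p$ on words such that
\[
p^\circ(u):=p(u)-\sum_yp(uy)\ge0\quad\text{for all }u.
\]
By telescoping, $p(u)=\sum_{v\succeq u}p^\circ(v)$. For a measure $q$ on full words, write $q[u]=\sum_{w\succeq u}q(w)$. An \emph{extension kernel} $\rho$ assigns to each word $v$ a probability distribution $\rho(\cdot\mid v)$ on its full extensions. Put $(p\rho)(w)=\sum_vp^\circ(v)\rho(w\mid v)$. The measure $p\rho$ is linear in $p$, has total mass $p(\varnothing)$, and satisfies $(p\rho)[u]\ge p(u)$ for all $u$.

The next lemma is an explicit form, for trees, of the selection theorem of \citet{artstein}.

\begin{lemma}\label{lem:alloc}
If a profile $p$ satisfies $p(u)\le q[u]$ for all $u$, then $p\rho\le q$ for an extension kernel $\rho$ that is a Borel function of $(p,q)$.
\end{lemma}

\begin{proof}
Let $z(u)=q[u]-p(u)\ge0$. If $u$ is not full, then $\sum_yz(uy)=z(u)+p^\circ(u)$. Consider the walk that moves from $u$ to $uy$ with probability $z(uy)/\{z(u)+p^\circ(u)\}$, or uniformly if the denominator is zero. Let $\rho(\cdot\mid v)$ be the distribution of the full word that it reaches from $v$.

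Start mass $p^\circ(v)$ at every word $v$, and let $m(u)$ be the mass that enters $u$ from shorter words. We have $m(\varnothing)=0\le z(\varnothing)$. If $m(u)\le z(u)$, the mass leaving $u$ is at most $z(u)+p^\circ(u)$, so $m(uy)\le z(uy)$. At a full word, $(p\rho)(w)=m(w)+p(w)\le q(w)$.
\end{proof}

\begin{lemma}\label{lem:dual}
There are measures $q_k(H_k,\cdot)$ on full words, $0\le k\le K$, such that:
\begin{enumerate}
\item[(a)] $q_k(H_k,\cdot)$ has total mass $V_k(H_k,\varnothing)\in[1,|\cA|^{K-k}]$;
\item[(b)] $E[q_{k+1}(H_{k+1},w)\mid H_k,A_k]\le q_k(H_k,w)$ for every $w$ and $k<K$;
\item[(c)] $q_K(O,\cdot)$ is a probability distribution on the full extensions of $B(O)$.
\end{enumerate}
Consequently, $E[Z_g(O)]\le\cV_n(P)$ for every rule $g$ of level $n$.
\end{lemma}

\begin{proof}
Each $V_k(h,\cdot)$ is a profile, and hence so is each $\bar V_k(h,a,\cdot)$. The profile $\sum_{a\in\cA_k(h)}\bar V_k(h,a,\cdot)$ dominates the first term of the maximum in \eqref{eq:rec}. By induction from longer to shorter words, it dominates $V_k(h,\cdot)$. Backward induction on $k$ now gives $1\le V_k(h,\varnothing)\le|\cA|^{K-k}$.

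We construct each $q_k(h,\cdot)$ in the form $V_k(h,\cdot)\rho$. This gives (a), and also $q_k(h,\cdot)[u]\ge V_k(h,u)$. For $k=0$, use any extension kernel. Given $q_k$ and $a\in\cA_k(h)$, we have
\[
\bar V_k(h,a,u)\le V_k(h,u)\le q_k(h,\cdot)[u]\quad\text{for all }u.
\]
Lemma~\ref{lem:alloc} provides a kernel $\rho_{h,a}$ with $\bar V_k(h,a,\cdot)\rho_{h,a}\le q_k(h,\cdot)$. For $h'=(h,a,l)$, set
\[
q_{k+1}(h',\cdot)=V_{k+1}(h',\cdot)\rho_{h,a}.
\]
The kernel does not depend on $l$, so linearity gives (b). Since $V_K^\circ(o,\cdot)$ is the unit mass at $B(o)$, (c) follows.

By (c),
\[
Z_g(O)\le\sum_wq_K(O,w)\prod_{k<K}\frac{\one\{A_k=g_k(H_k,w)\}}{\pi_k(A_k\mid H_k)}.
\]
Condition successively on $H_{K-1},\dots,H_0$ and use (b). The term indexed by $w$ has mean at most $E[q_0(H_0,w)]$, and these means sum to $\cV_n(P)$.
\end{proof}

\subsection{Passage to the whole path}

Lemmas~\ref{lem:rule} and~\ref{lem:dual} show that $\cV_n(P)=\max_gE[Z_g(O)]$. For $m\le n$, a full word of level $n$ projects to one of level $m$, by restricting the grid and merging letters. Extensions of $B_n(o)$ project to extensions of $B_m(o)$. A rule of level $m$ thus induces a rule of level $n$ that certifies at least the same records. Hence $\cV_n(P)$ increases to a limit $\cV=\cV(P)\in[1,|\cA|^K]$.

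Let $\cW$ be the compact metrizable space of sequences $\mathbf w=(w_1,w_2,\dots)$ of full words that are consistent under projection. Say that a record $o$ \emph{fits} $\mathbf w$ if $B_n(o)\preceq w_n$ for all $n$. Two records that fit the same $\mathbf w$ are concordant. Indeed, the partitions separate points, so the two paths agree at all dyadic times before $\min\{D(o),D(o')\}$. Right-continuity extends this to all such times.

\begin{lemma}\label{lem:limit}
There are finite measures $\Lambda_k$ on pairs $(h_k,\mathbf w)$ and probability kernels $\kappa_k(dl\mid h,a,\mathbf w)$ such that:
\begin{enumerate}
\item[(a)] $\Lambda_0$ has total mass $\cV$;
\item[(b)] $\Lambda_{k+1}\le\Lambda_k\otimes\pi_k\otimes\kappa_k$ for $k<K$;
\item[(c)] $\Lambda_K$ has first marginal $P$, and is concentrated on pairs in which $o$ fits $\mathbf w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\le n$, let $q^n_{k,m}$ be the projection to level $m$ of the measure given by Lemma~\ref{lem:dual} at level $n$. The functions $q^n_{k,m}(\cdot,w)$ are bounded by $|\cA|^K$. By weak compactness and a diagonal argument, there is a subsequence of $n$ along which they converge weakly in $L^2$ of the distribution of $H_k$, for every $k$, $m$ and $w$.

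Nonnegativity, consistency between levels, and properties (b) and (c) of Lemma~\ref{lem:dual} at level $m$ are closed convex conditions in these $L^2$ spaces. The weak limits therefore satisfy them almost surely. Kolmogorov's extension theorem turns the limits into finite kernels $Q_k(h,d\mathbf w)$ on $\cW$. Put
\[
\Lambda_k(dh,d\mathbf w)=P(H_k\in dh)\,Q_k(h,d\mathbf w).
\]
Then (c) holds, and $\Lambda_0$ has mass $\lim_n\cV_n(P)=\cV$.

Let $\Lambda_k'$ be the marginal of $\Lambda_{k+1}$ on $(h_k,a_k,\mathbf w)$. Property (b) of Lemma~\ref{lem:dual} for the limits gives
\begin{equation}\label{eq:marg}
\Lambda_k'\le\Lambda_k\otimes\pi_k
\end{equation}
on products of Borel sets of $(h_k,a_k)$ with cylinder sets of $\cW$. By the monotone class theorem, it holds on all Borel sets. Disintegrating $\Lambda_{k+1}=\Lambda_k'\otimes\kappa_k$ gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

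If $P\le cP'$ with $P'\in\cN$, Lemma~\ref{lem:valid} gives $E_P[Z_g]\le cE_{P'}[Z_g]\le c$ for every rule. Thus $\cV\le c$. It remains to construct $P'\in\cN$ with $P\le\cV P'$.

Draw $(L_0,\mathbf W)$ from $\Lambda_0/\cV$, and let $U$ consist of this pair and $K$ independent uniform variables. Use the uniform variables to define functions $\ell_{k+1}(h,a,U)$ that sample from $\kappa_k(\cdot\mid h,a,\mathbf W)$, and assign treatments according to $\pi_k$. By Lemma~\ref{lem:limit}(b) and induction, the joint distribution $G$ of the resulting sequence and $\mathbf W$ satisfies $G\ge\Lambda_K/\cV$. Let $\cT^+(U)$ be the set of potential sequences that are records and fit $\mathbf W$.

We now replace all other continuations by death. Define
\[
\ell'_{k+1}(h,a,U)=
\begin{cases}
\ell_{k+1}(h,a,U),&\text{if $(h,a)$ is an initial segment of a member of $\cT^+(U)$},\\
\dagger,&\text{otherwise}.
\end{cases}
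\]
This is a causal model with treatment probabilities $\pi_k$. Let $P'$ be its observed distribution. Every member of $\cT^+(U)$ remains a potential record.

Consider any other potential record $o'$, and the first decision $k$ at which the second case applies. That case then applies at all later decisions. If $k=0$, then $D(o')=0$ and $o'$ fits $\mathbf W$ trivially. If $k>0$, then $o'$ agrees through $H_k$ with a member of $\cT^+(U)$, and it fits $\mathbf W$ by (T). All potential records thus fit $\mathbf W$, and so they are pairwise concordant. Hence $P'\in\cN$.

For every event $C$, Lemma~\ref{lem:limit}(c) gives
\[
P'(C)\ge E\Big[\sum_{o\in\cT^+(U)\cap C}\pi(o)\Big]
=G\{(o,\mathbf w):o\in C,\ o\text{ fits }\mathbf w\}\ge\frac{P(C)}{\cV}.
\]
This proves \eqref{eq:main}. Two probability measures with $P\le P'$ are equal, so (i) and (iii) are equivalent. Statements (ii) and (iii) are equivalent because $\cV=\sup_gE[Z_g(O)]\ge1$. \qed

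\section{Special designs}

\subsection{Two decisions (Proposition~\ref{prop:example})}

Let $t_1=1$ and $\tau=6$. Both treatments, and a covariate $X$ recorded at time $1$, are independent fair coins. Write $\mathsf d_t$ for infection-free death at time $t$, $\mathsf i_t$ for infection at time $t$ followed by survival, and $\mathsf s$ for event-free survival. Survivors have $T_2=7$. Under both distributions, $A_0=0$ leads to $\mathsf i_3$ with probability $1/4$ and to $\mathsf d_2$ otherwise, regardless of $X$ and $A_1$. For $A_0=1$, the outcome distributions are as follows.
\[
\begin{array}{l|ccc}
 &X=0&X=1,\ A_1=0&X=1,\ A_1=1\\\hline
P&\mathsf d_4&\tfrac12\mathsf i_5+\tfrac12\mathsf d_2&\tfrac12\mathsf s+\tfrac12\mathsf d_2\\[3pt]
\widetilde P&\tfrac12\mathsf d_4+\tfrac12\mathsf d_2&\tfrac12\mathsf i_5+\tfrac12\mathsf d_4&\tfrac12\mathsf s+\tfrac12\mathsf d_4
\end{array}
\]
Under either distribution, a regime with $A_0=1$ gives probability $1/2$ to $\mathsf d_4$ and $1/4$ to $\mathsf d_2$. The remaining $1/4$ goes to $\mathsf i_5$ or $\mathsf s$, according to the regime's choice at $X=1$. All regime-specific distributions therefore agree.

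Consider the rule that predicts $A_0=0$ if $Y(3)=1$, and $A_0=1$ otherwise. It predicts $A_1=1-Y(5)$ when $A_0=X=1$, and $A_1=0$ in all other cases. Under $P$, its certified records have outcomes $\mathsf i_3$, $\mathsf d_4$, $\mathsf i_5$ and $\mathsf s$. They contribute $1/4$, $1/2$, $1/4$ and $1/4$ to the mean score. The total is $5/4$, so $P\notin\cN$ by Lemma~\ref{lem:valid}.

For $\widetilde P$, take four equally likely patient types. Under $A_0=0$, let $X$ be an independent fair coin. The remaining potential outcomes are below.
\[
\begin{array}{c|cccc}
\text{type}&A_0=0&X\text{ under }A_0=1&(A_0,A_1)=(1,0)&(A_0,A_1)=(1,1)\\\hline
1&\mathsf i_3&0&\mathsf d_2&\mathsf d_2\\
2&\mathsf d_2&0&\mathsf d_4&\mathsf d_4\\
3&\mathsf d_2&1&\mathsf i_5&\mathsf d_4\\
4&\mathsf d_2&1&\mathsf d_4&\mathsf s
\end{array}
\]
This model generates $\widetilde P$, and no type is affected. \qed

\subsection{One decision (Proposition~\ref{prop:single})}

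(i) Each patient has two potential records. By Lemma~\ref{lem:valid} and \eqref{eq:ipw}, $E[Z_g]\le1+\Pr(\text{affected})$ for every $g$. This gives the lower bound.

For attainment, use the kernels from the proof of Lemma~\ref{lem:limit}, and put
\[
R_a(x,\cdot)=E[Q_1(O,\cdot)\mid L_0=x,\ A_0=a].
\]
By \eqref{eq:marg}, these two probability measures are dominated by $Q_0(x,\cdot)$ for almost every $x$. Their total variation distance is $(R_0\vee R_1)(x,\cW)-1\le Q_0(x,\cW)-1$. Draw $L_0$ from its observed distribution, and draw $(\mathbf W_0,\mathbf W_1)$ from the maximal coupling of $R_0(L_0,\cdot)$ and $R_1(L_0,\cdot)$. For each $a$, draw the potential value of $L_1$ from $\kappa_0(\cdot\mid L_0,a,\mathbf W_a)$. This model generates $P$, and the record under $a$ fits $\mathbf W_a$. Therefore
$\Pr(\text{affected})\le\Pr(\mathbf W_0\ne\mathbf W_1)\le\cV-1$.

(ii) Condition on $L_0$. We allow follow-up to end at different times in the two groups, and set $S_a$ and $f_a=\lambda_aS_a$ to zero from the end of follow-up in group $a$. Take $n$ so large that the grid covers follow-up and the partition separates $0$ from $1$. Let $s_j=j2^{-n}$, and let $u_j$ be the word of $j+1$ zeros. Then
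\[
\bar V_0(a,u_j)=S_a(s_j),\qquad
\bar V_0(a,u_{j-1}1)=b_{aj}:=\Pr(s_{j-1}<T_1\le s_j<D\mid A_0=a).
\]
After a $1$, only the letter $1$ has positive probability, so $V_0(u_{j-1}1)=\max_ab_{aj}$. Unrolling \eqref{eq:rec} along $u_0,u_1,\dots$ gives
\[
V_0(\varnothing)=\max_j\Big\{\sum_{i=1}^j\max_ab_{ai}+\max_aS_a(s_j)\Big\}.
\]
As $n\to\infty$,
\[
\sum_i\Big|b_{ai}-\int_{s_{i-1}}^{s_i}f_a\Big|\le\Pr(0<D-T_1\le2^{-n}\mid A_0=a)\to0,
\]
and the dyadic averages of $f_a$ converge to $f_a$ in $L^1$. The expression in braces therefore differs by $o(1)$, uniformly in $j$, from $J(s_j)$, where
\[
J(t)=\int_0^t\max_af_a+\max_aS_a(t).
\]
Since $J$ is right-continuous, $V_0(\varnothing)\to\sup_tJ(t)$. Bounded convergence over $L_0$ proves \eqref{eq:closed}.

We have $J(0)=1$, and $J$ is Lipschitz apart from downward jumps at the ends of follow-up. At almost every $t$ at which some group is still followed, with $b$ a maximizer of $S_a(t)$,
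\[
J'(t)\le S_b(t)\{\max_a\lambda_a(t)-\lambda_b(t)-\mu_b(t)\}.
\]
Thus \eqref{eq:haz} implies $J\le1$. For constant hazards, the right derivative of $J$ at zero is $\max_a\lambda_a-\min_a(\lambda_a+\mu_a)$, which proves necessity. \qed

\section{Effect size and sensitivity (Theorem~\ref{thm:size})}

For a bounded function $\nu$ of either sign, put $\bar\nu(t)=\int_0^t\nu(o^s)\,ds$. For bounded $f$, define
\[
(\mathsf K_\nu f)(o)=e^{-\bar\nu(D)}f(o)+\int_0^D\nu(o^s)e^{-\bar\nu(s)}f(o^s)\,ds,\qquad D=D(o).
\]
For $\nu\ge0$, adding an independent cause of death with hazard $\nu$ turns a distribution $P^*$ into the distribution $P^*\mathsf K_\nu$ that gives $f$ the mean $E_{P^*}[\mathsf K_\nu f]$.

Clearly $\mathsf K_\nu1=1$. We claim that $\mathsf K_\nu\mathsf K_\eta=\mathsf K_{\nu+\eta}$. Expand the left side using $(o^s)^r=o^r$ and Fubini's theorem. The coefficient of $f(o)$ is $e^{-\bar\nu(D)-\bar\eta(D)}$. The coefficient of $f(o^r)\,dr$ is
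\[
\eta(o^r)e^{-\bar\eta(r)}\Big\{e^{-\bar\nu(D)}+\int_r^D\nu(o^s)e^{-\bar\nu(s)}ds\Big\}+\nu(o^r)e^{-\bar\nu(r)-\bar\eta(r)}.
\]
The expression in braces equals $e^{-\bar\nu(r)}$, which proves the claim. In particular, $\mathsf K_{-\nu}$ is the inverse of $\mathsf K_\nu$.

Take $\nu=(1-\varepsilon)\mu$. Applying Assumption~\ref{as:haz} to the function $e^{\bar\nu(D)}f$ gives
\[
E[\mathsf K_{-\nu}f(O)]=E\big[\{1-(1-\varepsilon)\delta\}e^{\bar\nu(D)}f(O)\big]=\int f\,dP^{(\varepsilon)}.
\]
Hence $P^{(\varepsilon)}=P\mathsf K_{-\nu}$ is a probability distribution, and it is the only solution of $P^*\mathsf K_\nu=P$.

Let $f$ be a function of $(H_k,A_k)$ that vanishes for patients who died before decision $k$. Then $\mathsf K_{-\nu}f=e^{\bar\nu(t_k)}f$, and the multiplier is a positive function of $H_k$. Thus $P^{(\varepsilon)}$ and $P$ have the same treatment probabilities.

(i) By uniqueness, $\mathcal M(\psi,\varepsilon)$ can generate $P$ if and only if a causal model with parameter $\psi$ generates $P^{(\varepsilon)}$. The clock $\Phi_\psi$ is continuous, strictly increasing, and depends only on the past. So $Y_\psi$ is right-continuous and $(Y_\psi,D_\psi)$ satisfies (T). Theorem~\ref{thm:main} applied to this outcome proves (i).

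(ii) If $\varepsilon'>\varepsilon$, then $P^{(\varepsilon')}=P^{(\varepsilon)}\mathsf K_{(\varepsilon'-\varepsilon)\mu}$. Given a causal model for $P^{(\varepsilon)}$, append to $U$ the exponential variable that drives these extra deaths. This yields a causal model for $P^{(\varepsilon')}$. It only shortens potential records, so it preserves concordance. The set in (ii) is therefore closed upwards. It is also the intersection, over rules $g$ for $(Y_\psi,D_\psi)$, of the sets $\{\varepsilon:\int Z_g\,dP^{(\varepsilon)}\le1\}$. Each is closed by dominated convergence, because the densities are uniformly bounded and continuous in $\varepsilon$, and $E[1/\pi(O)]\le|\cA|^K$.

(iii) Under $P^{(0)}$ there are no deaths before $\tau$. By \eqref{eq:ipw}, the same holds for all potential records of any causal model that generates it. Let $F^0$ and $F^1$ be the distribution functions of $T_1$ under ``always $0$'' and ``always $1$'', which \eqref{eq:ipw} identifies from $P^{(0)}$. If $\psi\in\Psi(0)$, then $F^1(t)=F^0(e^\psi t)$ for all small $t$. Two values $\psi<\psi'$ would give $F^0(t)=F^0(e^{\psi-\psi'}t)$ for all small $t$. Iterating yields $F^0(t)=F^0(0)=0$, contrary to the hypothesis. \qed

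\section{Inference (Theorem~\ref{thm:test})}

(i) By Lemma~\ref{lem:valid}, each factor in $\mathcal E_N$ is positive and has mean at most one. Thus $\mathcal E_N$ is a nonnegative supermartingale with $\mathcal E_0=1$, and Ville's inequality applies.

(ii) By Theorem~\ref{thm:main}, some rule $g$ has $E[Z_g]>1$. Borel sets can be approximated in probability by members of a generating algebra. So there are rules $g^j$ of the same level for which the event
\[
\{g^j_k(H_k,w)\ne g_k(H_k,w)\text{ for some }k,w\}
\]
has arbitrarily small probability. Outside this event $Z_{g^j}=Z_g$, and both scores are bounded by the integrable variable $1/\pi(O)$. Hence $Z=Z_{g^j}(O)$ has mean greater than one for some $j$.

As $m\to\infty$, the variable $2^m\log\{1+2^{-m}(Z-1)\}$ increases to $Z-1$, and it is bounded below by $-2\log2$. By monotone convergence, its mean is positive for some $m$. The strong law of large numbers shows that the product indexed by $(j,m)$ tends to infinity almost surely, and so does $\mathcal E_N$.

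(iii) Take $P'\in\cN$ with $P\le\cV(P)P'$. Then $P^{\otimes N}\le\cV(P)^N(P')^{\otimes N}$, and the rejection probability under $P'$ is at most $\alpha$. \qed

\end{document}
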